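# COMPACT COMPLEX THREEFOLDS WITH $b_2=0$ AND POSITIVE ALGEBRAIC DIMENSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campana, Demailly and Peternell stated that a compact complex threefold with $b_2=0$ and a non-constant meromorphic function has $c_3=0$. The complex structures on $S^6$ found in 2026 show that this is false. We give a short, self-contained counterexample, whose verification needs no monodromy computation. We also give a short proof of the statement in the case where it is true, namely when the algebraic reduction is not a holomorphic map to a curve.

## Introduction

Let $X$ be a compact connected complex threefold of algebraic dimension $a(X)$. The main theorem of [CDP98] asserts that
$$b_2(X)=0,\quad a(X)>0\quad\Longrightarrow\quad c_3(X)=\chi_{\rm top}(X)=0.\tag{$*$}$$
**This assertion is false, so it has no proof at full strength.** The first counterexample is due to Alpöge and Claude [AC26]. In this note we give short proofs of the part of $(*)$ that holds and of the failure of the rest.

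**Theorem**

*(a) Let $X$ be a compact complex threefold with $b_2(X)=0$ and $a(X)>0$, whose algebraic reduction is not a holomorphic map to a curve. Then $c_3(X)=0$, so that $(b_1,b_3)$ is $(0,2)$ or $(1,0)$.*

*(b) There is a simply connected compact complex threefold $X$ with $H_2(X,\mathbb Z)=0$ and $c_3(X)=2$ which maps holomorphically onto $\mathbb P_1$.*

**Corollary**

*The sphere $S^6$ has a complex structure of algebraic dimension $1$.*

These statements are known, and only the proofs are offered as new. The original proof of $(*)$ used the local freeness of certain direct images [CDP98, Lemma 1.5], which was withdrawn in [CDP20]. The treatment of holomorphic reductions in [CDP20] relies on a second lemma which, as Honda and Viaclovsky noticed, overlooks monodromy (see [Pe26]).

Part (a) is proved in [CDP20] and [LRS18]. We keep the idea of [CDP98] of twisting by a generic line bundle, and its argument for $H^0$. The main step in [CDP20] kills a second direct image on a resolution by successive twists with components of reducible fibres. We replace this step by the fact that a pencil of square matrices has a singular member.

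For (b), the closest work is Engel's geometric account [En26] of [AC26]. From it we take the plan: divide a $\mathbb C^*$-bundle over a rational elliptic surface by a lifted translation that degenerates along a nodal fibre, and then reglue. That proof uses a Mumford degeneration, logarithmic transformations of orders $3$ and $4$, the integral monodromy representation and the Leray spectral sequence. The variants [Vi26a] and [LR26] use a logarithmic transformation at a fibre of type $III^*$. Here the translation permutes the components of the reducible fibres, which can therefore be left alone. One regluing of multiplicity one, at a cuspidal fibre, is enough, and the homology is read off from a single $3$-torus.

The family of annuli in (3.3) and the role of the cokernel of $g^*-1$ appear in Viaclovsky's examples of algebraic dimension $0$ [Vi26b], where the curve of degeneration is smooth. Gluings of this kind go back to Kato [Ka78]. The map $g$ is the classical one attached to the Somos-5 recurrence [Ho07].

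## 1. Preliminaries and the vanishing of $H^0$

**1.0 Notations**

(1) Homology has integer coefficients.

(2) In (1.1), (1.2) and Section 2, $X$ is a compact connected threefold with $b_2(X)=0$, and $B$ is any holomorphic vector bundle on $X$. As $H^2(X,\mathbb Z)$ is finite, every line bundle has a positive power in ${\rm Pic}^0(X)$.

(3) The vector space $H^1(X,\mathcal O_X)$ parametrises a holomorphic family of line bundles exhausting ${\rm Pic}^0(X)$. *Generic* means outside a countable union of proper analytic subsets of this space. Countably many generic conditions can be satisfied at once.

(4) We use Grauert's theorems [GR84, Ch. 10]. For a vector bundle on a proper flat family, the loci where the fibrewise $h^q$ is at least a given number are closed analytic sets. If $h^q$ is constant and the base is smooth, the $q$-th direct image is locally free and its fibres are the fibrewise $H^q$. In particular, for a compact subspace $W\subset X$, the number $h^q(W,B\otimes M)$ is minimal for generic $M\in{\rm Pic}^0(X)$.

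**1.1 Lemma**

*Let $W$ be $X$ or a prime divisor in $X$. Let $D$ be an effective divisor which meets $W$ and does not contain it. Then $H^0(W,B(-kD))=0$ for $k\gg0$, and $H^0(W,B\otimes M)=0$ for generic $M$.*

**Proof.** The spaces $H^0(W,B(-kD))$ form a decreasing sequence in the finite-dimensional space $H^0(W,B)$. A section lying in all of them has zero germ at a point of $W\cap D$, by Krull's intersection theorem. It is therefore zero, since $W$ is reduced and irreducible. For the second claim, take $k$ large with $\mathcal O_X(-kD)\in{\rm Pic}^0(X)$ and use semicontinuity. ∎

**1.2 Corollary**

*Let $W$ be an effective divisor on $X$.*

*(a) If each component of $W$ meets some other prime divisor of $X$, then $H^0(W,B\otimes M)=0$ for generic $M$.*

*(b) If an effective divisor $D$ meets every component of $W$ and contains none, then $H^0(W,B(-kD))=0$ for $k\gg0$.*

**Proof.** Write $W=W_1+\dots+W_n$ with $W_i$ prime, repetitions allowed. Then $\mathcal O_W$ has a filtration with quotients $\mathcal O_{W_i}(-W_1-\dots-W_{i-1})$. Apply (1.1) to each quotient. ∎

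The following standard topological fact will be used in Section 4.

**1.3 Lemma**

*Let $P$ be a prime divisor, with smooth locus $P^\circ$, in a connected complex manifold $Z$. Then $\pi_1(Z)$ is the quotient of $\pi_1(Z\setminus P)$ by the normal closure of a meridian of $P$, and there is an exact sequence*
$$H_1(P^\circ)\to H_2(Z\setminus P)\to H_2(Z)\xrightarrow{\ \cdot P\ }\mathbb Z\to H_1(Z\setminus P).$$
*The first map sends a loop to the torus of meridians over it, and the last sends $1$ to a meridian.*

**Proof.** The singular set of $P$ has real codimension at least $4$ in $Z$, so deleting it changes neither $\pi_1$ nor $H_2$. We may thus assume that $P$ is smooth and connected. The first claim follows from transversality. The second is the homology sequence of the pair, combined with the Thom isomorphism $H_k(Z,Z\setminus P)\simeq H_{k-2}(P)$. ∎

## 2. Pencils with base points and the vanishing of $H^1$

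**2.0 Set-up**

Suppose that $X$ has a meromorphic function $\varphi$ with a point of indeterminacy $z$. After replacing $\varphi$ by a power, the line bundle $\mathcal L$ of its polar divisor lies in ${\rm Pic}^0(X)$. The level sets of $\varphi$ form a pencil of divisors $D_c=\{s_c=0\}$, $c\in\mathbb P_1$, with $s_c\in H^0(X,\mathcal L)$. All of them contain $z$, and no two have a common component.

**2.1 Lemma**

*Every $D_c$ is connected. For $c$ outside a finite set $\Sigma$, every component of $D_c$ contains $z$.*

**Proof.** The hypersurface $\{(x,c):x\in D_c\}\subset X\times\mathbb P_1$ is the graph of $\varphi$. It is irreducible and contains $\{z\}\times\mathbb P_1$. Let $\hat X$ be a desingularisation of it, with Stein factorisation $\hat X\to C\to\mathbb P_1$.

The preimage of $z$ in $\hat X$ maps onto $\mathbb P_1$, hence onto the irreducible curve $C$. So the image in $X$ of each fibre of $\hat X\to C$ is connected and contains $z$. Each $D_c$ is a finite union of such images. All but finitely many of the fibres are smooth, hence irreducible. ∎

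**2.2 Proposition**

*$H^1(X,B\otimes M)=0$ for generic $M$.*

**Proof.** Let $h$ be the generic value of $h^1(X,B\otimes M)$. By (2.1), a component of $D_c$ either meets another component of $D_c$, or contains $z$ and so meets the other members. Thus (1.2a) applies to every $D_c$. We can therefore choose $M$ such that the bundles $B_k=B\otimes M\otimes\mathcal L^{-k}$ satisfy
$$h^1(X,B_k)=h,\qquad H^0(D_c,B_k)=0\qquad(k\ge0,\ c\in\Sigma).$$

The sets $T_k=\{c\in\mathbb P_1: H^0(D_c,B_k)\ne0\}$ are closed by semicontinuity. They decrease with $k$, since multiplication by $s_{c'}$, $c'\neq c$, embeds $B_{k+1}|D_c$ in $B_k|D_c$. Their intersection contains no point of $\Sigma$ by the choice of $M$, and no other point by (1.2b) with $D=D_{c'}$. By compactness some $T_k$ is empty.

For this $k$, the sequences $0\to B_{k+1}\to B_k\to B_k|D_c\to0$ show that
$$\alpha s_0+\beta s_\infty:\ H^1(X,B_{k+1})\longrightarrow H^1(X,B_k)$$
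is injective for all $(\alpha,\beta)\ne(0,0)$. Both spaces have dimension $h$. The determinant is then a binary form of degree $h$ with no zero on $\mathbb P_1$, so $h=0$. ∎

**2.3 Corollary**

*In the situation of (2.0), $\chi(X,B)=0$ for every $B$, and $c_3(X)=0$.*

**Proof.** Apply (1.1) and (2.2) to $B$ and to $B^*\otimes K_X$. By Serre duality, all cohomology of $B\otimes M$ vanishes for generic $M$. Riemann–Roch gives $\chi(X,B)=\chi(X,B\otimes M)=0$. Since $c_1(X)$ is torsion, it also gives $\chi(X,T_X)=c_3(X)/2$. ∎

## 3. A threefold with holomorphic algebraic reduction

**3.0 Set-up**

On $(\mathbb C^*)^2$ put
$$t=x+y+\frac3x+\frac3y-\frac2{xy},\qquad g(x,y)=\Big(y,\ \frac{3y-2}{xy}\Big),\qquad \Omega=\frac{dx\wedge dy}{xy}.$$
The curve $t=c$ has the symmetric equation
$$xy(x+y-c)+3(x+y)-2=0.\tag{1}$$
This is quadratic in $x$, and the product of its roots is $(3y-2)/y$. So $g$ exchanges the two roots and then the two coordinates. Hence $g$ is birational, $t\circ g=t$ and $g^*\Omega=\Omega$.

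Blow up $\mathbb P_1\times\mathbb P_1$ at $(0,\infty)$, $(\infty,\infty)$ and $(\infty,0)$. The complement of $(\mathbb C^*)^2$ now consists of seven curves $C_i$, along each of which $t$ and $\Omega$ have simple poles.

| curve | position | orders of $x,y$ | polar part of $t$ | its zero $p_i\in C_i$ |
|---|---|---|---|---|
| $C_1$ | $y=0$ | $0,\ 1$ | $(3x-2)/xy$ | $x=2/3$ |
| $C_2$ | over $(0,\infty)$ | $1,\ -1$ | $y+3/x$ | $xy=-3$ |
| $C_3$ | over $(\infty,\infty)$ | $-1,\ -1$ | $x+y$ | $y/x=-1$ |
| $C_4$ | over $(\infty,0)$ | $-1,\ 1$ | $x+3/y$ | $xy=-3$ |
| $C_5$ | $x=0$ | $1,\ 0$ | $(3y-2)/xy$ | $y=2/3$ |
| $C_6$ | $y=\infty$ | $0,\ -1$ | $y$ | none |
| $C_7$ | $x=\infty$ | $-1,\ 0$ | $x$ | none |

Since $(\sum C_i)^2=8-3=5$, the points $p_1,\dots,p_5$ are all the base points of $t$, and they are simple. Blow them up. Call the resulting surface $S$ and the exceptional curves $e_1,\dots,e_5$, and keep the names $C_i$ for the strict transforms.

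Now $t:S\to\mathbb P_1$ is holomorphic, the $e_i$ are sections, and $F=\sum C_i$ is the fibre over $\infty$. Since ${\rm div}\,\Omega=-F$, the map $t$ is a relatively minimal elliptic fibration. A birational self-map of such a fibration over its base is biholomorphic, by uniqueness of the relatively minimal model [BHPV04, III.8]. So $g\in{\rm Aut}(S)$. We identify ${\rm Pic}(S)=H^2(S,\mathbb Z)=H_2(S)$.

**3.1 Lemma**

*The fibre $G=t^{-1}(6)$ is an irreducible rational curve with a cusp. The fibre $D=t^{-1}(-15/2)$ is an irreducible rational curve with a node. Both are reduced.*

**Proof.** Move the origin to $(1,1)$, respectively to $(-2,-2)$. The left side of (1) becomes
$$(x-y)^2+xy(x+y),\qquad\text{respectively}\qquad -2x^2-\tfrac12xy-2y^2+xy(x+y).$$
In both cases the quadratic and cubic parts are coprime. So the cubics are irreducible, with a cusp and a node respectively. The two fibres contain no $C_i$ or $e_i$, so they are the closures of these curves. They have arithmetic genus $1$, hence no further singularity. ∎

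**3.2 Lemma**

*(a) The image of $g^*-1$ on $H_2(S)$ is $F^\perp$.*

*(b) There is a line bundle $L$ on $S$ with $g^*L\simeq L(D)$, $\ L\cdot F=0$, $\ L\cdot e_1=0$ and $L\cdot e_2=1$.*

**Proof.** (a) Write $g(x,y)=(x',y')$. Then
$$x'=y,\qquad y'=\frac{3y-2}{xy},\qquad x'y'=\frac{3y-2}{x},\qquad \frac{y'}{x'}=\frac{3-2/y}{xy}.$$
By the table, if $(x,y)$ tends to $p_i$ with $i\le4$, then $(x',y')$ tends to $p_{i+1}$. Hence $g(e_i)=e_{i+1}$ for $i\le 4$. As $C_i$ is the only component of $F$ meeting $e_i$, also $g(C_i)=C_{i+1}$ for $i\le4$. The same holds for $i=5,6$, because $g(0,y)=(y,\infty)$ and $g(x,\infty)=(\infty,3/x)$.

The $C_i$ and $e_i$ generate ${\rm Pic}(S)$, since their complement is $(\mathbb C^*)^2$. In the cokernel of $g^*-1$, all $C_i$ have the same class $C$ and all $e_i$ have the same class $e$. The principal divisor
$${\rm div}(x)=(C_2+e_2)-(C_3+e_3)-(C_4+e_4)+(C_5+e_5)-C_7$$
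gives $C=0$, so the cokernel is generated by $e$. Intersection with $F$ is $g$-invariant and $e\cdot F=1$. It therefore maps the cokernel isomorphically onto $\mathbb Z$, which proves (a).

(b) Since $F^2=0$, part (a) gives a class $L$ with $g^*L=L+F$. From $(L+F)^2=L^2$ we get $L\cdot F=0$. Adding a multiple of $F$, we arrange $L\cdot e_1=0$. Then $L\cdot e_2=g^*L\cdot e_1=1$. ∎

**(3.3) The threefold $Y$.** By (3.2b) there is a holomorphic family of linear maps $\Phi_p:L_p\to L_{g(p)}$ with zero divisor $D$. Choose a hermitian metric on $L$ and scale $\Phi$ so that $|\Phi_p|\le1/2$ for all $p$. Let $L^\times$ be the complement of the zero section, and let $\pi:N\to S$ be the unit circle bundle. Put
$$K_0=\{(p,w,v):\ p\in S,\ w\in L_p^*,\ v\in L_{g(p)},\ \ w\otimes v=\Phi_p,\ \ |w|\le1,\ |v|\le1\}.$$
The unit circle acts by $(w,v)\mapsto(\zeta^{-1}w,\zeta v)$.

The only singular point of $K_0$ lies over the node of $D$, with local equation $wv=z_1z_2$. Near this point, blow up the invariant plane $w=z_1=0$. This small resolution replaces the point by a $\mathbb P_1$. We obtain a compact manifold with boundary $K$, with a circle action and a projection $q:K\to S$.

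The map $(p,w,v)\mapsto w^{-1}$ identifies a neighbourhood of the boundary component $|w|=1$ with an outer collar of $N$ in $L^\times$. The map $(p,w,v)\mapsto v$ identifies a neighbourhood of the other component, $|v|=1$, with an inner collar. Both maps are holomorphic and equivariant. Their inverses restrict to embeddings $i,j:N\to K$ with
$$q\circ i=\pi,\qquad q\circ j=g^{-1}\circ\pi.$$

Identify $i(s)$ with $j(s)$ for all $s\in N$. The two collars fit together, and we obtain a compact complex threefold $Y\supset N$ with a circle action. The function $t\circ q$ descends to a holomorphic surjection $f:Y\to\mathbb P_1$.

Over $S\setminus D$ we have $v=\Phi(w^{-1})$, and $v$ identifies $K$ with the region between $\Phi(N)$ and $N$. This region is a fundamental domain for the contraction $\Phi$. Hence
$$Y\setminus f^{-1}(-15/2)=\big(L^\times|_{S\setminus D}\big)/\langle\Phi\rangle.\tag{2}$$

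The fibres of $K_0\to S$ are annuli over $S\setminus D$, and pairs of discs with a common centre over $D$. So $\chi_{\rm top}(K_0)=\chi_{\rm top}(D)=1$. The small resolution adds $1$, and $\chi_{\rm top}(N)=0$. Therefore
$$\chi_{\rm top}(Y)=2.\tag{3}$$

**3.4 Lemma**

*Let $\Delta$ be a small disc centred at $6$, and let $S_\Delta=t^{-1}(\Delta)$. On $L^\times|_{S_\Delta}$ there is a complete holomorphic vector field $\xi$, invariant under scalar multiplication, with $\xi(t)=0$ and $\exp\xi=\Phi$.*

**Proof.** We may assume that $G$ is the only singular fibre over $\Delta$. Define a vector field $\eta$ on $S_\Delta$ by $\Omega(\eta,\cdot)=dt$. It is $g$-invariant. It is tangent to the compact fibres, hence complete. It vanishes only at the cusp, so its complex flow is transitive on the smooth locus of each fibre.

After shrinking $\Delta$, the implicit function theorem gives a holomorphic function $b$ on $\Delta$ such that $\exp(b(t)\eta)$ carries $e_1$ to $e_2$. The map $g$ does the same and commutes with the flow. Hence $g=\exp(b(t)\eta)$ on $S_\Delta$.

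Let $h_{kl}$ be transition functions of $L$. The obstruction to lifting $\eta$ to a scalar-invariant field $\tilde\eta$ on $L^\times$ is the class of the cocycle $\eta(\log h_{kl})$ in
$$H^1(S_\Delta,\mathcal O)=H^0(\Delta,R^1t_*\mathcal O).$$
Every fibre has $h^1(\mathcal O)=1$, so by (1.0) this class is a section of a line bundle, whose values are the fibrewise obstructions. On a smooth fibre $L$ has degree $0$, so it admits constant transition functions and the obstruction vanishes. Thus the section is zero and $\tilde\eta$ exists. It is complete, being linear over a complete field.

Both $\Phi$ and $\exp(b(t)\tilde\eta)$ are bundle automorphisms covering $g$. They differ by a unit on $S_\Delta$, which has the form $e^{c(t)}$ since the fibres are compact and connected. Take $\xi=b(t)\tilde\eta+c(t)\,s\,\partial/\partial s$, where $s$ is a linear fibre coordinate. ∎

**(3.5) The threefold $X$.** Put $Y_\Delta=f^{-1}(\Delta)$, $P=f^{-1}(6)$ and $U=Y\setminus P$. By (2) and (3.4), the formula
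$$e^{2\pi i\tau}*u=\exp(\tau\xi)(u)$$
defines a holomorphic action of $\mathbb C^*$ on $Y_\Delta$. It preserves $f$ and commutes with the circle action of (3.3). Hence
$$\psi(u)=(f(u)-6)*u$$
is an automorphism of $Y_\Delta\setminus P$ preserving $f$.

Let $X$ be obtained from $Y_\Delta$ and $U$ by identifying $u\in Y_\Delta\setminus P$ with $\psi(u)\in U$. Both pieces are proper over their images in $\mathbb P_1$. So $X$ is a compact complex threefold mapping holomorphically onto $\mathbb P_1$. Like $Y$, it is the disjoint union of $U$ and $P$, so (3) gives
$$\chi_{\rm top}(X)=2.\tag{4}$$

## 4. The topology of $X$ and the Main Theorem

**4.0 Notations**

Since $L\cdot e_1=0$, the circle bundle $N$ is trivial over $e_1$. This gives a smooth map $d:\mathbb P_1\to N\subset Y$ with $f\circ d={\rm id}$. It meets $P$ once, transversally, at a smooth point. For small $\varepsilon>0$ define
$$\Gamma:(S^1)^3\to U,\qquad \Gamma(\mu,\nu,\zeta)=\nu*\big(\zeta\cdot d(6+\varepsilon\mu)\big).$$
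Let $m,\lambda,\delta$ be the images of the three coordinate circles, in this order. Write $m\times\lambda$, $m\times\delta$, $\lambda\times\delta$ for the classes of the coordinate tori.

The loop $m$ is a meridian of $P$ in $Y$. It bounds in $U$ the image under $d$ of the disc $|c-6|\ge\varepsilon$ of $\mathbb P_1$. Sweeping this disc by the circle action, which is defined on all of $U$, we get
$$m=1\ \text{ in }\pi_1(U),\qquad m\times\delta=0\ \text{ in }H_2(U).\tag{5}$$

**4.1 Lemma**

*$N$ and $K$ are simply connected, and $q_*:H_2(K)\to H_2(S)$ is injective.*

**Proof.** The surface $S$ is simply connected and $L$ has degree $1$ on the sphere $e_2$. So $N$ is simply connected. By the Gysin sequence, $\pi_*:H_2(N)\to H_2(S)$ is injective.

Let $E\subset K$ be the zero divisor of the section $w$ of $q^*L^*$. Away from the exceptional curve it is an open dense part of a disc bundle over $D$, so it is prime. The map $w^{-1}$ identifies $K\setminus E$ with $\{s\in L^\times:|s|\ge1,\ |\Phi(s)|\le1\}$, which retracts radially onto $N$.

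Apply (1.3) to the interior of $K$. It gives $\pi_1(K)=1$. If $\kappa\in H_2(K)$ and $q_*\kappa=0$, then $\kappa\cdot E=-L\cdot q_*\kappa=0$, so $\kappa\in i_*H_2(N)$. Since $q\circ i=\pi$, it follows that $\kappa=0$. ∎

**4.2 Lemma**

*The group $\pi_1(Y)$ is infinite cyclic, generated by $\lambda$. Every $\kappa\in H_2(Y)$ with $\kappa\cdot P=0$ is a multiple of $\lambda\times\delta$.*

**Proof.** By (4.1) and van Kampen's theorem, intersection with $N$ is an isomorphism $\pi_1(Y)\to\mathbb Z$. In the covering (2), $\lambda$ lifts to a path from a point to its image under $\Phi$. So $\lambda$ is a generator.

Fix $s\in N$ and a path in $K$ from $i(s)$ to $j(s)$. Let $A$ be the cylinder swept out by this path under the circle action. In $Y$ the path closes up to a generator of $\pi_1(Y)$, so $A$ closes up to a torus of class $\pm\lambda\times\delta$.

Since $H_1(N)=0$, the Mayer–Vietoris sequence shows that $\kappa$ is the image of some $\tilde\kappa\in H_2(K)$. We have $q_*\tilde\kappa\cdot F=\kappa\cdot P=0$. By (3.2a), $q_*\tilde\kappa=(g^*-1)\gamma$ for some $\gamma\in H_2(S)=\pi_2(S)$.

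Represent $\gamma$ by a disc whose boundary maps to the point $\pi(s)$. Lift it to a disc $\sigma$ in $N$, whose boundary runs some number of times around the circle through $s$. For a suitable integer $k$, the chain
$$j(\sigma)-i(\sigma)+kA$$
is then a cycle in $K$. Since $q$ collapses $A$ to a path, this cycle projects to the class $g^{-1}_*\gamma-\gamma=(g^*-1)\gamma$. By (4.1) it represents $\tilde\kappa$. In $Y$ its first two terms cancel, so $\kappa=\pm k\,\lambda\times\delta$. ∎

**4.3 Proposition**

*$\pi_1(X)=1$ and $H_2(X)=0$.*

**Proof.** The smooth locus of the cuspidal curve $G$ is isomorphic to $\mathbb C$. By (2), the smooth locus of $P$ is therefore
$$P^\circ\simeq(\mathbb C\times\mathbb C^*)/\langle\Phi\rangle.$$
So $P$ is prime, and $H_1(P^\circ)$ is generated by the orbits $\zeta\mapsto\zeta\cdot d(6)$ and $\nu\mapsto\nu*d(6)$. In $Y$, the tori of meridians over these loops are $m\times\delta$ and $m\times\lambda$.

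Apply (1.3) to $P\subset Y$, and use (4.2) and (5). We find that $\pi_1(U)$ is infinite cyclic, generated by $\lambda$, and that $H_2(U)$ is generated by $m\times\lambda$ and $\lambda\times\delta$.

Now apply (1.3) to $P\subset X$. The meridian and the two tori are replaced by their images under $\psi$. We have
$$\psi\circ\Gamma(\mu,\nu,\zeta)=\varepsilon*\Gamma(\mu,\mu\nu,\zeta),$$
and the factor $\varepsilon$ can be removed by a homotopy in $U$. On the homology of the $3$-torus this substitution sends $m$ to $m+\lambda$ and fixes $\lambda$ and $\delta$.

By (5), the new meridian is thus the generator $\lambda$ of $\pi_1(U)$. Hence $\pi_1(X)=1$, and the map $\mathbb Z\to H_1(U)$ in (1.3) is injective. So $H_2(X)$ is the quotient of $H_2(U)$ by the two classes
$$(m+\lambda)\times\delta=\lambda\times\delta,\qquad (m+\lambda)\times\lambda=m\times\lambda.$$
These generate $H_2(U)$, so $H_2(X)=0$. ∎

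**Proof of the Theorem.** (a) By (2.3) and the formula $c_3=2-2b_1-b_3$, it suffices to find a meromorphic function with a point of indeterminacy. Suppose there is none, so that every meromorphic function is a holomorphic map to $\mathbb P_1$.

If $\varphi_1,\varphi_2$ were algebraically independent, then $(\varphi_1,\varphi_2):X\to\mathbb P_1\times\mathbb P_1$ would be onto, by the theorems of Remmert and Chow. For a regular value $(c_1,c_2)\in\mathbb C^2$, the function $(\varphi_1-c_1)/(\varphi_2-c_2)$ would have points of indeterminacy. So $a(X)=1$. The smooth curve with the function field of $X$ embeds in a product of projective lines, so the algebraic reduction is holomorphic. This contradicts the hypothesis.

(b) Take the threefold $X$ of (3.5), and use (4) and (4.3). ∎

**Proof of the Corollary.** Let $X$ be as in (b). Poincaré duality and universal coefficients give $H_4(X)=H_5(X)=0$ and show that $H_3(X)$ is free. Its rank is $0$, since $\chi_{\rm top}(X)=2$. So $X$ is a simply connected homology sphere, hence a homotopy sphere. Every smooth homotopy $6$-sphere is diffeomorphic to $S^6$ ([Sm62], [KM63]). Finally $a(X)>0$ and $c_3(X)\neq0$, so $a(X)=1$ by (a). ∎
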